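\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}
\title{A local momentum criterion and sharp lifespan bounds for the Camassa--Holm equation with linear dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
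\begin{abstract}
We show that the momentum criterion for wave breaking in the Camassa--Holm equation is a property of bounded intervals of particles, and we make it quantitative. Let $m_0=u_0-u_0''+\lambda/2$, with $\lambda\in\R$. Consider classical solutions defined only along the trajectories that start in a bounded interval, with no boundary condition. Such a solution can exist for all time if and only if, in that interval, $m_0$ has no positive value to the left of a negative one. Otherwise the lifespan is bounded by an explicit function of two weighted integrals of $m_0$, and this function is optimal. For $H^s$ solutions on the line and the circle, $s>3/2$, we obtain an explicit lifespan bound that is finite exactly when the wave breaks. On a positive background, negative momentum of small size $\beta$ causes breaking within time $O(\beta^{-1/2})$, and the exponent is sharp.
\end{abstract}
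\noindent\textbf{Keywords:} Camassa--Holm equation; wave breaking; initial momentum; lifespan.
\tableofcontents

\setlength{\parskip}{3pt plus 0.5pt}
\section{Introduction}
\subsection{The equations and previous results}
For a real parameter $\lambda$, we study the Camassa--Holm (CH) equation
\begin{equation}
u_t-u_{txx}+3uu_x+\lambda u_x=2u_xu_{xx}+uu_{xxx},\qquad u(0,x)=u_0(x).
\label{eq:CH}
\end{equation}
In terms of the shifted velocity and the momentum,
\begin{equation}
v=u+\frac\lambda2,\qquad m=v-v_{xx},\qquad m_0=m(0,\cdot),
\end{equation}
the equation reads
\begin{equation}
m_t+(um)_x+u_xm=0.
\label{eq:m}
\end{equation}
The particle trajectories solve $q_t(t,\xi)=u(t,q(t,\xi))$, $q(0,\xi)=\xi$. When $u_0\in H^s$, $s>3/2$, on $\R$ or on a circle $\T$ of length $|\T|$, we write $T^*$ for the lifespan of the strong solution. Periodic functions are identified with their lifts to $\R$.

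Equation \eqref{eq:CH} is the integrable shallow-water model of Camassa and Holm \cite{CH}; see also Fuchssteiner and Fokas \cite{FF}. Its strong solutions can end only by wave breaking, in which $u$ stays bounded and $u_x$ becomes unbounded from below \cite{CE}. Constantin \cite{C00,C01} derived global existence from sign conditions on $m_0$. McKean \cite{M98,M04} discovered that, for $\lambda=0$ and smooth data with integrable or periodic momentum, breakdown is equivalent to
\begin{equation}
m_0(x_1)>0>m_0(x_2)\qquad\text{for some }x_1<x_2.
\label{eq:McK}
\end{equation}
Jiang, Ni and Zhou \cite{JNZ} gave another proof. Brandolese \cite{B}, and Brandolese and Cortez \cite{BC} for general $\lambda$, found the pointwise sufficient condition
\begin{equation}
u_0'(x_0)<-\left|u_0(x_0)+\frac\lambda2\right|,
\label{eq:Br}
\end{equation}
which comes with a bound for $T^*$ but is not necessary.

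The starting point of this paper is the theorem of Liu, Luo and Yin \cite[Theorem 1.1]{LLY}: if $\lambda\ne0$ and $u_0\in H^s(\R)$, $s>5/2$, then
\begin{equation}
T^*=\infty\quad\Longleftrightarrow\quad\lambda m_0\ge0\ \text{ on }\R.
\label{eq:LLY}
\end{equation}
They also treated the circle and the modified CH equation of G\'orka and Reyes \cite{GR}. Luo, Ye and Yin \cite{LYY} proved that \eqref{eq:McK} characterizes breaking for $\lambda=0$ and all $u_0\in H^s(\R)$, $s>5/2$, and asked how the breaking time depends on the datum.

The proofs in \cite{LLY,LYY} use the solution on the whole line or circle, through the conserved energy and the convolution form of the equation. They argue by contradiction from global existence, and the resulting momentum criteria contain no estimate of $T^*$. Since the equation is nonlocal, one may therefore ask whether waves arriving from outside can postpone indefinitely the breaking caused by \eqref{eq:McK}. We show that they cannot, and we determine the longest possible delay in terms of two moments of $m_0$.

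\subsection{Main results}
Our first two results concern solutions about which nothing is assumed outside one interval of particles.
\begin{definition}\label{def:sol}
Let $I$ be a compact interval of positive length, $u_0\in C^2(I)$ and $0<T\le\infty$. A \emph{solution over $I$ with lifespan $T$} is a function $u$ on a set
\[
\Omega=\{(t,x):0\le t<T,\ x_-(t)\le x\le x_+(t)\}
\]
with the following properties. The functions $u,u_x,u_{xx}$ are continuous on $\Omega$. The curves $x_-<x_+$ are $C^1$, with $\dot x_\pm=u(t,x_\pm)$ and $[x_-(0),x_+(0)]=I$. Finally, $u(0,\cdot)=u_0$, and \eqref{eq:m} holds in distributions in the interior of $\Omega$.
\end{definition}
No boundary values and no bound on $u$ are imposed, so these solutions are far from unique. Put
\begin{equation}
\omega(y)=\cosh y-1,\qquad k(y)=\coth\frac y2\qquad(y>0).
\end{equation}
For a triple $a<z<b$, define
\begin{equation}
\begin{aligned}
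\alpha_-=\alpha_-(a,z)&=\frac1{\omega(z-a)}\int_a^z m_0(y)\,\omega(y-a)\dd y,\\
\alpha_+=\alpha_+(z,b)&=-\frac1{\omega(b-z)}\int_z^b m_0(y)\,\omega(b-y)\dd y,
\end{aligned}
\label{eq:alpha}
\end{equation}
and
\begin{equation}
\alpha=\min\{\alpha_-,\alpha_+\},\qquad K=k(z-a)+k(b-z).
\end{equation}
We call the triple \emph{admissible} if
\begin{equation}
\alpha>0,\qquad\alpha_-(a,x)\ge0\quad(a<x<z),\qquad\alpha_+(x,b)\ge0\quad(z<x<b).
\end{equation}
For example, this holds when $m_0\ge0$ on $[a,z]$, $m_0\le0$ on $[z,b]$, and $m_0$ vanishes identically on neither interval.

\begin{theorem}[A bounded interval]\label{thm:local}
Let $\lambda\in\R$ and $u_0\in C^2(I)$. The following are equivalent:
\begin{enumerate}
\item[(i)] some solution over $I$ has lifespan $T=\infty$;
\item[(ii)] $I$ contains no admissible triple;
\item[(iii)] there are no $x_1<x_2$ in $I$ with $m_0(x_1)>0>m_0(x_2)$.
\end{enumerate}
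\end{theorem}

\begin{theorem}[The optimal lifespan bound]\label{thm:opt}
Let $\lambda\in\R$ and $u_0\in C^2(I)$. Let $(a,z,b)$ be an admissible triple in $I$, and put $r=\max\{\alpha_-,\alpha_+\}/\alpha$. Every solution over $I$ satisfies
\begin{equation}
T\le\Lambda(r)\,\frac K\alpha,\qquad
\Lambda(r)=\begin{cases}\dfrac{\log r}{r-1},&1\le r\le e,\\[2ex]\dfrac r{e(r-1)},&r\ge e,\end{cases}
\label{eq:opt}
\end{equation}
where $\Lambda(1)=1$. This bound is optimal for every choice of $\lambda$, of $a<z<b$ and of $\alpha_\pm>0$. That is, it equals the supremum of the lifespans of all solutions over $[a,b]$ for which the triple is admissible with these values of $\alpha_\pm$.
\end{theorem}

\begin{remark}
We have $1/e<\Lambda\le1$. The bound involves only the restriction of $m_0$ to $[a,b]$. It applies to any solution that has the regularity of Definition~\ref{def:sol} between the trajectories from $a$ and $b$. Elsewhere the solution may be unbounded, may be driven by a force or by boundary data, or may already have broken and been continued in any way. Thus each admissible triple carries its own deadline. Restricting an $H^s$ solution, $s>5/2$, to an interval gives the breaking assertions of \cite[Theorems 1.1 and 1.2]{LLY} and \cite[Theorem 1.1]{LYY}, now with explicit times.
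\end{remark}

For the Cauchy problem, we can drop both admissibility and continuity of $m_0$. Let
\[
M_0(x)=\int_0^x\left(u_0(y)+\frac\lambda2\right)dy-u_0'(x),
\]
so that $M_0'=m_0$. Integration by parts turns \eqref{eq:alpha} into
\begin{equation}
\begin{aligned}
\alpha_-&=\frac1{\omega(z-a)}\int_a^z\bigl(M_0(z)-M_0(y)\bigr)\sinh(y-a)\dd y,\\
\alpha_+&=\frac1{\omega(b-z)}\int_z^b\bigl(M_0(z)-M_0(y)\bigr)\sinh(b-y)\dd y.
\end{aligned}
\label{eq:alphaM}
\end{equation}
We use these formulas as the definition when $u_0$ is only $C^1$.

\begin{theorem}[The real line and the circle]\label{thm:cauchy}
Let $\lambda\in\R$ and $u_0\in H^s$, $s>3/2$, on $\R$ or $\T$. For every triple $a<z<b$ with $\alpha>0$,
\begin{equation}
T^*\le\frac{4K}\alpha.
\label{eq:cauchy}
\end{equation}
If there is no such triple, then $T^*=\infty$. This happens if and only if, for some $x_0\in[-\infty,\infty]$,
\begin{equation}
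m_0\le0\ \text{ on }(-\infty,x_0),\qquad m_0\ge0\ \text{ on }(x_0,\infty)
\label{eq:sign}
\end{equation}
in the sense of distributions.
\end{theorem}

\begin{remark}
On $\R$ we have $M_0(x)=\lambda x/2+o(|x|)$, so for $\lambda\ne0$ condition \eqref{eq:sign} means $\lambda m_0\ge0$. On $\T$ it means that $m_0$ has one sign. Hence Theorem~\ref{thm:cauchy} contains \eqref{eq:LLY} and its periodic analogue for all $s>3/2$. As $a\to-\infty$ and $b\to\infty$, the condition $\alpha>0$ becomes \eqref{eq:Br} at the point $z$.
\end{remark}

A nonzero background makes weak sign changes break much earlier than \eqref{eq:cauchy} indicates. Define
\begin{equation}
\begin{aligned}
\kappa&=\frac\lambda2,& c&=\kappa\exp\left(-2-\kappa^{-2}\norm{u_0}_{H^1}^2\right)&&\text{on }\R,\\
\kappa&=\frac\lambda2+\frac1{|\T|}\int_\T u_0\dd x,\quad& c&=\kappa e^{-|\T|}&&\text{on }\T,
\end{aligned}
\end{equation}
where $\norm{u}_{H^1}^2=\int(u^2+u_x^2)\dd x$. We take $\kappa>0$; the reflection $u\mapsto-u(t,-x)$ covers $\kappa<0$. The negative part of the momentum is measured by
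\begin{equation}
\beta=\sup_{z<b}\frac{\alpha_+(z,b)}{k(b-z)}.
\end{equation}

\begin{theorem}[The effect of dispersion]\label{thm:disp}
Let $u_0\in H^s$, $s>3/2$, on $\R$ or $\T$, and let $\kappa>0$. If $m_0$ is not a nonnegative distribution, then $\beta>0$ and
\begin{equation}
T^*\le\frac4c+\sqrt{\frac8{c\beta}}.
\label{eq:disp}
\end{equation}
The power of $\beta$ is sharp. For each $\lambda>0$ there is a family of data in $C_c^\infty(\R)$ along which $\norm{u_0}_{H^1}\to0$ and $\beta\to0$, while $T^*\sqrt\beta$ stays between two positive constants.
\end{theorem}

\begin{remark}\label{rem:well}
Suppose $m_0\le-h<0$ on an interval of length $\ell\le1$. Then $\beta\ge h(1-\ell/\sinh\ell)\ge h\ell^2/8$, and
\[
T^*\le\frac4c+\frac8{\ell\sqrt{ch}}.
\]
When a smooth family of momenta has minimum $-\varepsilon$, this gives $T^*=O(\varepsilon^{-1})$.
\end{remark}

\begin{remark}[The modified equation]\label{rem:MOCH}
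Let $\lambda\ne0$ and $\gamma_0\in H^s$, $s>1/2$, on $\R$ or $\T$. The strong solution of
\begin{equation}
\gamma_t+(u\gamma)_x=\frac12\gamma^2+\lambda u,\qquad u_{xx}-u=\gamma_x+\frac{\gamma^2}{2\lambda}
\label{eq:MOCH}
\end{equation}
has the same lifespan as the CH solution starting from its initial velocity. Theorems~\ref{thm:cauchy} and~\ref{thm:disp} therefore apply to it, with $m_0=\lambda/2-\gamma_0'-\gamma_0^2/(2\lambda)$.
\end{remark}

We do not know whether Theorem~\ref{thm:local} remains true for solutions over an interval that are merely Lipschitz. The constants in \eqref{eq:cauchy} and \eqref{eq:disp} are not claimed to be optimal.

\subsection{Motivation and strategy}
McKean \cite{M98}, Constantin \cite{C00} and Brandolese \cite{B} follow the quantities
\begin{equation}
(v-v_x)(x)=\int_{-\infty}^xe^{y-x}m(y)\dd y,\qquad(v+v_x)(x)=\int_x^\infty e^{x-y}m(y)\dd y
\label{eq:half}
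\end{equation}
along a trajectory. We replace the exponential weights by $\omega(x-q(t,a))$ and $\omega(q(t,b)-x)$. These are squares of solutions of $\psi''=\psi/4$, the spectral problem of \cite{CH} with spectral parameter zero, which vanish on the outer trajectories. Let $A_\pm(t)$ be the quantities \eqref{eq:alpha} for the transported triple, and let $J=q_\xi(t,z)$. Our main identity shows that, whatever happens outside,
\begin{equation}
\frac d{dt}(JA_\pm)\ge-\frac{(JA_\pm)^2}{2J}.
\end{equation}
So $JA_\pm$ decays no faster than the reciprocal of $\tau=\frac12\int_0^t dt'/J$. Up to the factor $1/2$, this clock is the function $F$ of \cite{LLY}.

A second identity describes the distances $L_\pm$ from the middle trajectory to the outer ones. For an admissible triple it gives
\begin{equation}
G=J\bigl(k(L_-)+k(L_+)\bigr)\le\frac K{(1+\alpha\tau)^2}.
\end{equation}
Since $dt=2J\dd\tau\le G\dd\tau$, the total time is at most $K/\alpha$. Keeping the two sides separate improves this to \eqref{eq:opt}. To prove optimality, we prescribe the motion of the middle particle and integrate the equation in the label variable.

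For a general triple, the second identity contains a term of unknown sign. We absorb it in a square supplied by the first identity. What remains is the velocity of the middle particle, which for the Cauchy problem can be controlled through \eqref{eq:half}. On a positive background this velocity has a favorable sign, and it produces the square root in \eqref{eq:disp}.

\noindent The paper continues in three sections.

\noindent\textbf{Section 2.} We quote the Cauchy theory and prove the two identities.

\noindent\textbf{Section 3.} We prove the results on a bounded interval.

\noindent\textbf{Section 4.} We treat the line and the circle, the dispersive bound, and the modified equation.

\section{Preliminaries}
\subsection{Strong solutions}
The following facts are taken from \cite[Theorems 2.1, 2.2 and 4.1, Corollary 2.4]{BC}. They are stated for both domains in \cite[Lemmas 2.1, 2.3 and 2.5]{LLY}. They are not used in Section~3.

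\begin{lemma}[The Cauchy problem]\label{lem:cauchy}
Let $\lambda\in\R$ and $u_0\in H^s$, $s>3/2$, on $\R$ or $\T$.
\begin{enumerate}
\item[(i)] There is a unique maximal solution in $C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$, and it keeps any higher Sobolev regularity of $u_0$. If $u_0^n\to u_0$ in $H^s$ and $T<T^*$, then $u^n$ exists on $[0,T]$ for large $n$ and converges to $u$ in $C([0,T];H^s)$.
\item[(ii)] The $H^1$ norm is conserved, as is the mean on $\T$. If $T^*<\infty$, then $u_x$ is unbounded from below on $[0,T^*)$.
\item[(iii)] If $v_x<-|v|$ at a point $(t,x)$, then $T^*-t\le2(v_x^2-v^2)^{-1/2}$ at that point.
\end{enumerate}
\end{lemma}

\subsection{The flow and momentum identities}
We use two symmetries. The function $u(t,x-\lambda t/2)+\lambda/2$ solves CH with parameter $0$ and has the same initial momentum. The reflection $-u(t,-x)$ solves CH with parameter $-\lambda$ and has momentum $-m(t,-x)$; it interchanges $\alpha_-$ and $\alpha_+$. Both maps preserve the class in Definition~\ref{def:sol}.

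\begin{lemma}[Momentum transport]\label{lem:transport}
Let $u$ satisfy the conditions of Definition~\ref{def:sol}, except possibly \eqref{eq:m}. Then $q(t,\cdot)$ is an increasing $C^2$ diffeomorphism from $I$ onto $[x_-(t),x_+(t)]$, and \eqref{eq:m} is equivalent to
\begin{equation}
m(t,q(t,\xi))\,q_\xi(t,\xi)^2=m_0(\xi)\qquad(0\le t<T,\ \xi\in I).
\label{eq:transport}
\end{equation}
\end{lemma}
\begin{proof}
Extend $u(t,\cdot)$ by its second-order Taylor polynomials at $x_\pm(t)$. By uniqueness for ordinary differential equations, no trajectory crosses $x_\pm$. The flow is $C^2$ in $\xi$, and
\[
q_\xi(t,\xi)=\exp\int_0^tu_x(t',q(t',\xi))\dd t'
\]
is positive and $C^1$ in $(t,\xi)$. The relation $\phi(t,q(t,\xi))=q_\xi(t,\xi)\varphi(t,\xi)$ is therefore a bijection between the $C^1_c$ functions $\phi$ on the interior of $\Omega$ and the $C_c^1$ functions $\varphi$ on the interior of $[0,T)\times I$. Changing variables,
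\[
\iint m\,(\phi_t+u\phi_x-u_x\phi)\dd x\dd t=\iint m(t,q)\,q_\xi^2\,\varphi_t\dd\xi\dd t.
\]
The left side vanishes for all $\phi$ exactly when \eqref{eq:m} holds. The right side vanishes for all $\varphi$ exactly when the continuous function $m(t,q)q_\xi^2$ is independent of $t$.
\end{proof}

\subsection{Weighted identities between trajectories}
Let $u$ be a solution over $I$, and fix $a<z<b$ in $I$. Write
\begin{equation}
\begin{gathered}
J=q_\xi(t,z),\qquad\tau=\frac12\int_0^t\frac{dt'}{J(t')},\\
L_-=q(t,z)-q(t,a),\qquad L_+=q(t,b)-q(t,z),
\end{gathered}
\end{equation}
and $k_\pm=k(L_\pm)$, $\omega_\pm=\omega(L_\pm)$. For $0<y\le L_\pm$, put
\begin{equation}
\begin{aligned}
\cA_-(y)&=\frac1{\omega(y)}\int_0^ym(t,q(t,a)+\eta)\,\omega(\eta)\dd\eta,\\
\cA_+(y)&=-\frac1{\omega(y)}\int_0^ym(t,q(t,b)-\eta)\,\omega(\eta)\dd\eta.
\end{aligned}
\end{equation}
Finally, set
\begin{equation}
A_\pm(t)=\cA_\pm(L_\pm),\qquad C_\pm(t)=\int_0^{L_\pm}\cA_\pm(y)\dd y.
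\end{equation}
Thus $A_\pm(0)=\alpha_\pm$. The weights satisfy
\begin{equation}
\omega'=k\omega=\sinh y,\qquad\omega''-\omega=1,\qquad k'=-\frac1\omega,\qquad k^2-1=\frac2\omega,\qquad k>1.
\label{eq:weights}
\end{equation}

\begin{lemma}[The two identities]\label{lem:id}
With $v$ evaluated at $(t,q(t,z))$,
\begin{align}
\frac d{dt}(Jk_\pm)&=J\left(\mp v-k_\pm A_\pm-\frac{C_\pm}{\omega_\pm}\right),\label{eq:I1}\\
\frac d{dt}(JA_\pm)&=\frac J2\left(-A_\pm^2+\frac{C_\pm^2}{\omega_\pm}+\frac1{\omega_\pm}\int_0^{L_\pm}\cA_\pm(y)^2\sinh y\dd y\right).\label{eq:I2}
\end{align}
\end{lemma}
\begin{proof}
By reflection, it is enough to treat the left interval. At a fixed time, regard $v$ and $m$ as functions of $y=x-q(t,a)\in[0,L]$, where $L=L_-$. Write
\[
\cA=\cA_-,\qquad\cC(y)=\int_0^y\cA,\qquad W(y)=\int_0^yv.
\]
Two integrations by parts and \eqref{eq:weights} give $\omega\cA=-v'\omega+v\omega'-W$. Hence
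\begin{equation}
\cA=-v'+kv-\frac W\omega=(kW-v)',\qquad\cC=kW-v-v(0),
\label{eq:Aexp}
\end{equation}
because $kW\to2v(0)$ as $y\to0$. Consequently,
\begin{equation}
k\cA+\frac\cC\omega=v-kv'+\frac{v-v(0)}\omega.
\label{eq:static}
\end{equation}
Since $\dot J=v'(L)J$ and $\dot L=v(L)-v(0)$, we have
\[
\frac d{dt}(Jk_-)=J\left(kv'-\frac{v-v(0)}\omega\right)\bigg|_{y=L}.
\]
Together with \eqref{eq:static}, this proves \eqref{eq:I1}.

Next, let $f=k\,(v-v(0))-v'$, which is bounded and $C^1$ on $(0,L]$. By \eqref{eq:transport},
\[
\omega_-A_-=\int_a^z\frac{m_0(\xi)}{q_\xi(t,\xi)}\,\omega\bigl(q(t,\xi)-q(t,a)\bigr)\dd\xi.
\]
Differentiating in time and returning to the variable $y$, we find
\[
\frac d{dt}(\omega_-A_-)=\int_0^Lm\omega f\dd y=\int_0^L(\omega\cA)'f\dd y,\qquad\frac d{dt}\log\frac J{\omega_-}=-f(L).
\]
It follows that
\begin{equation}
\frac{\omega_-}J\frac d{dt}(JA_-)=\int_0^L(\omega\cA)'f\dd y-\omega_-A_-f(L)=-\int_0^L\omega\cA f'\dd y.
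\label{eq:mid}
\end{equation}
By \eqref{eq:static} and $\cA'=m-k\cA$,
\[
f'=kv'-\frac{v-v(0)}\omega-v''=m-k\cA-\frac\cC\omega=\cA'-\frac\cC\omega.
\]
This is bounded, since $\cA=O(y)$ and $\cC=O(y^2)$. The right side of \eqref{eq:mid} therefore equals
\[
\int_0^L(-\omega\cA\cA'+\cC\cC')\dd y=-\frac12\omega_-A_-^2+\frac12\int_0^L\omega'\cA^2\dd y+\frac12C_-^2,
\]
which proves \eqref{eq:I2}.
\end{proof}

\begin{lemma}[Preservation of signs]\label{lem:sign}
For either choice of sign, $\alpha_\pm\ge0$ implies $A_\pm(t)\ge0$ for all $t<T$, and $\alpha_\pm>0$ implies
\begin{equation}
JA_\pm\ge\frac1{\tau+1/\alpha_\pm}.
\label{eq:lower}
\end{equation}
If the triple is admissible, then $C_\pm(t)\ge0$ for all $t<T$.
\end{lemma}
\begin{proof}
By \eqref{eq:I2}, $\frac d{dt}(JA_\pm)\ge-\frac12A_\pm\cdot JA_\pm$. Thus
\[
JA_\pm\ge\alpha_\pm\exp\left(-\frac12\int_0^tA_\pm\dd t'\right),
\]
so both nonnegativity and positivity persist. In the positive case, $\frac d{dt}(JA_\pm)^{-1}\le1/(2J)$, which is \eqref{eq:lower}. For an admissible triple, apply the first assertion to every pair $(a,x)$ with $a<x\le z$ and every pair $(x,b)$ with $z\le x<b$. This gives $\cA_\pm\ge0$ on $(0,L_\pm]$ at every time, and hence $C_\pm\ge0$.
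\end{proof}

\section{Momentum characterization on a bounded interval}
\subsection{The lifespan bound}
\begin{proof}[Proof of the bound in Theorem~\ref{thm:opt}]
By reflection, assume $\alpha_-\ge\alpha_+=\alpha$. We use $\alpha_\pm$ only through \eqref{eq:lower}, which remains true when $\alpha_+$ is decreased. By continuity of $\Lambda$, we may therefore assume $r>1$. Put
\begin{equation}
\sigma_\pm=\tau+\frac1{\alpha_\pm},\qquad\Delta=\sigma_+-\sigma_-=\frac{r-1}{r\alpha},\qquad R=\frac{\sigma_+}{\sigma_-}.
\label{eq:sigma}
\end{equation}
Then $R>1$ and $R(0)=r$.

Let $G=J(k_-+k_+)$, so that $G>2J$ and $G(0)=K$. When the two equations \eqref{eq:I1} are added, the velocity cancels. Lemma~\ref{lem:sign} gives
\begin{equation}
\dot G\le-\frac{k_-}{\sigma_-}-\frac{k_+}{\sigma_+}.
\end{equation}
Set $H=G\sigma_+^2$. Since $\dot\sigma_\pm=1/(2J)$ and $k_->1$,
\begin{equation}
\dot H\le-k_-\sigma_+(R-1)\le-\Delta R,\qquad\dot R=-\frac\Delta{2J\sigma_-^2}\le-\frac{\Delta R^2}H.
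\end{equation}
Define
\begin{equation}
\Phi(R)=\frac{\log R}R\quad(1\le R\le e),\qquad\Phi(R)=\frac1e\quad(R\ge e).
\end{equation}
This function is $C^1$ and nondecreasing, and it is positive for $R>1$. Therefore
\[
\frac d{dt}\bigl(H\Phi(R)\bigr)\le-\Delta\bigl(R\Phi+R^2\Phi'\bigr)=-\Delta\max\{1,R/e\}\le-\Delta.
\]
As $H\Phi(R)$ stays positive,
\[
T\le\frac{H(0)\Phi(r)}\Delta=\frac K\alpha\cdot\frac{r\Phi(r)}{r-1}=\Lambda(r)\frac K\alpha.\qedhere
\]
\end{proof}

\subsection{The characterization}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
The bound just proved shows that (i) implies (ii).
\proofpart{Necessity of the sign condition.}
Suppose that (iii) fails at $x_1<x_2$, and take $a=x_1$. Then $\alpha_-(a,x)>0$ for $x$ slightly larger than $a$. Let $x_*$ be the first zero of $\alpha_-(a,\cdot)$ in $(a,x_2]$, and put $x_*=x_2$ if there is none. In both cases $m_0(b)<0$ for some $b\in(a,x_*)$. In the first case this follows from $\alpha_-(a,x_*)=0$, and in the second from $m_0(x_2)<0$. Choose $z\in(a,b)$ such that $m_0<0$ on $[z,b]$. Then $(a,z,b)$ is admissible. Hence (ii) implies (iii).
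\proofpart{Sufficiency.}
Assume (iii), and reduce to $\lambda=0$. We solve for the flow as an ordinary differential equation in $C^1$, as Misio\l ek \cite{Mi} did on the circle. Write $I=[\xi_-,\xi_+]$ and $p(x)=e^{-|x|}/2$. For $q\in C^1(I)$ with $q'>0$, let
\[
\mathcal P_q(x)=\int_Ip(x-q(\eta))\frac{m_0(\eta)}{q'(\eta)}\dd\eta.
\]
On $q(I)$ this function is $C^2$, and $(\mathcal P_q-\mathcal P_q'')\circ q=m_0/(q')^2$. In particular, $u_0-\mathcal P_{\rm id}$ is the restriction to $I$ of a function $h=c_1e^x+c_2e^{-x}$. For a continuous function $\chi$ with $|\chi|\le1$, consider
\begin{equation}
q_t=\mathcal P_q\circ q+\chi(t)\,h\circ q,\qquad q(0)={\rm id}.
\label{eq:ode}
\end{equation}
The formula
\[
\mathcal P_q(q(\xi))=\frac{e^{-q(\xi)}}2\int_{\xi_-}^\xi e^q\frac{m_0}{q'}\dd\eta+\frac{e^{q(\xi)}}2\int_\xi^{\xi_+}e^{-q}\frac{m_0}{q'}\dd\eta
\]
shows that the right side of \eqref{eq:ode} is bounded and Lipschitz in $C^1(I)$ on sets where $\norm q_{C^1}$ and $\norm{1/q'}_\infty$ are bounded. So there is a solution on an interval $[0,2t_*]$, with $t_*>0$ independent of $\chi$. Fix $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[t_*,\infty)$, and take the maximal solution. By Lemma~\ref{lem:transport}, $u=\mathcal P_q+\chi h$ is a solution over $I$ with initial value $u_0$.

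Extend $m$ by zero outside $q(t,I)$. For $t\ge t_*$ we have $u=p*m$. Since $\int|m|\dd x=\int_I|m_0|/q_\xi\dd\xi$,
\begin{align*}
\frac d{dt}\int|m|\dd x&=-\int u_x|m|\dd x\\
&=\frac12\iint_{y<x}e^{y-x}|m(x)m(y)|\bigl(\sgn m(y)-\sgn m(x)\bigr)\dd y\dd x\le0.
\end{align*}
The last inequality holds because \eqref{eq:transport} preserves (iii). Thus $|u|$ and $|u_x|$, which are at most $\frac12\int|m|$, stay bounded. It follows that $\norm q_{C^1}$ and $\norm{1/q_\xi}_\infty$ are bounded on bounded time intervals, and the solution of \eqref{eq:ode} is global. This proves (i).
\end{proof}

\subsection{Optimality of the bound}
\begin{proof}[Proof of optimality in Theorem~\ref{thm:opt}]
By the symmetries and translation, assume $\lambda=0$, $z=0$ and $\alpha_-\ge\alpha_+=\alpha$. We keep the notation \eqref{eq:sigma}.
\proofpart{Step 1. Integration in the label.}
Fix $T<\infty$ and let $X=C^1([0,T])$. For continuous $m_0$, we read the identity \cite[(2.38)]{LLY} as an evolution equation in $\xi$:
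\begin{equation}
\partial_\xi q=j,\qquad\partial_\xi j=j\int_0^t\left(q_tj-\frac{m_0(\xi)}j\right)dt'.
\label{eq:side}
\end{equation}
Its right side is locally Lipschitz on the open set $\{(q,j)\in X^2:j>0\}$. Prescribe $(q,j)=(Q,J)$ at $\xi=0$, where $Q(0)=0$, $J(0)=1$ and $J>0$.

Suppose that the solution exists on a compact label interval containing $0$. Then $q(0,\xi)=\xi$. The function defined by $u(t,q)=q_t$ satisfies
\[
u_x(t,q)=\partial_t\log j,\qquad u_{xx}(t,q)\,j=\partial_t\partial_\xi\log j=q_tj-\frac{m_0}j.
\]
Hence $u,u_x,u_{xx}$ are continuous and \eqref{eq:transport} holds. So $u$ is a solution over that interval with lifespan $T$ and initial momentum $m_0$.
\proofpart{Step 2. Concentrated momentum.}
Put $V=\dot Q$, $\tau=\frac12\int_0^tdt'/J$ and $J_\pm=J(1+\alpha_\pm\tau)^2$. Assume that, on $[0,T]$,
\begin{equation}
k(-a)+\int_0^tVJ_-\dd t'>J_-,\qquad k(b)-\int_0^tVJ_+\dd t'>J_+.
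\label{eq:room}
\end{equation}
We claim that the lifespan $T$ is then attained in the class described in the theorem. Take $\varphi\in C_c^\infty(0,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and set
\[
m_0(\xi)=\frac{\mu_-}\varepsilon\varphi\left(-\frac\xi\varepsilon\right)-\frac{\mu_+}\varepsilon\varphi\left(\frac\xi\varepsilon\right).
\]
Choose $\mu_\pm$ so that the integrals \eqref{eq:alpha} have the prescribed values. The triple is admissible, and $\mu_\pm\to\alpha_\pm$ as $\varepsilon\to0$.

In the variable $\eta=\pm\xi/\varepsilon\in[0,1]$, system \eqref{eq:side} becomes
\[
\partial_\eta q=\pm\varepsilon j,\qquad\partial_\eta j=j\int_0^t\left(\pm\varepsilon q_tj+\frac{\mu_\pm\varphi(\eta)}j\right)dt'.
\]
For $\varepsilon=0$ and $\mu_\pm=\alpha_\pm$, its solution is
\[
q=Q,\qquad j=J(1+\nu\tau)^2,\qquad\nu(\eta)=\alpha_\pm\int_0^\eta\varphi,
\]
because $\int_0^tdt'/j=2\tau/(1+\nu\tau)$. By continuous dependence, for small $\varepsilon$ the solution of \eqref{eq:side} exists on $[-\varepsilon,\varepsilon]$, and its values at $\pm\varepsilon$ tend to $(Q,J_\pm)$ in $X^2$.

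Now solve \eqref{eq:side} for $\xi\ge0$ with $m_0=0$ and initial value $(Q,J_+)$. By Step~1 and \eqref{eq:I1}, as long as this solution exists,
\[
k\bigl(q(t,\xi)-Q(t)\bigr)=\frac1{J_+(t)}\left(k(\xi)-\int_0^tVJ_+\dd t'\right).
\]
By \eqref{eq:room}, the right side exceeds $1$ for $0<\xi\le b$. Since $k$ is a decreasing diffeomorphism from $(0,\infty)$ onto $(1,\infty)$, this formula defines a smooth curve $(0,b]\to X$ with $q_\xi>0$. Hence the solution extends to $[0,b]$. The same holds for all initial values near $(Q,J_+)$. By reflection, the corresponding statement holds on $[a,0]$ near $(Q,J_-)$. For small $\varepsilon$, the solution with concentrated momentum therefore exists on all of $[a,b]$. This proves the claim.
\proofpart{Step 3. The motion of the middle particle.}
We construct $J$ and $V$ as functions of $\tau\in[0,S]$, with primes denoting $\tau$-derivatives. Let $\theta\in C^1([0,S])$ take values in $(0,1)$, with $\theta(0)=k(-a)/K$. Define
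\begin{equation}
G'=-2G\left(\frac\theta{\sigma_-}+\frac{1-\theta}{\sigma_+}\right),\quad G(0)=K,\qquad G_-=\theta G,\quad G_+=(1-\theta)G.
\label{eq:control}
\end{equation}
Since $G_\pm(0)>1$, we can choose a $C^1$ function $J$ with $J(0)=1$ and $0<J<\min\{G_-,G_+\}$. It can be taken as close to this minimum in $L^1(0,S)$ as we wish. Put $t=2\int_0^\tau J$, and define the continuous function $V$ by
\[
2J^2V=G_-'+\frac{2G_-}{\sigma_-}=-G_+'-\frac{2G_+}{\sigma_+}.
\]
The two expressions agree by \eqref{eq:control}. Then
\[
\frac d{dt}\bigl(G_\pm(1+\alpha_\pm\tau)^2\bigr)=\mp VJ_\pm.
\]
The left sides of \eqref{eq:room} thus equal $G_\pm(1+\alpha_\pm\tau)^2$, and \eqref{eq:room} follows from $J<G_\pm$. By Step~2, the supremum of the lifespans is at least
\begin{equation}
2\int_0^S\min\{\theta,1-\theta\}\,G\dd\tau.
\label{eq:value}
\end{equation}

Let $\tau_1\ge0$ be the point where $R=\min\{r,e\}$. Let $\theta$ converge almost everywhere to $0$ on $(0,\tau_1)$ and to $1/2$ on $(\tau_1,S)$, and then let $S\to\infty$. In the limit, $G\sigma_+^2=K/\alpha^2$ before $\tau_1$, and $G\sigma_-\sigma_+$ is constant afterwards. So \eqref{eq:value} tends to
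\[
\frac K{\alpha^2R(\tau_1)}\int_{\tau_1}^\infty\frac{d\tau}{\sigma_-\sigma_+}.
\]
This equals $K\Phi(r)/(\alpha^2\Delta)$ if $r>1$, and $K/\alpha$ if $r=1$. In both cases it is $\Lambda(r)K/\alpha$.
\end{proof}

\section{Lifespan on the real line and on the circle}
By Lemma~\ref{lem:cauchy}(i), $T^*$ is lower semicontinuous on $H^s$. For a fixed triple, $\alpha_\pm$ depend continuously on $u_0\in H^s$ by \eqref{eq:alphaM}, and so do $\kappa$ and $c$. It therefore suffices to prove each upper bound for $T^*$, with the labels fixed, when $u_0\in H^\infty$. Lemmas~\ref{lem:id} and~\ref{lem:sign} then apply on every label interval.

\subsection{Arbitrary triples}
\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Let $u_0\in H^\infty$ and $\alpha>0$. Put
\[
\sigma=\tau+\frac1\alpha,\qquad n_\pm=\sigma JA_\pm.
\]
By \eqref{eq:lower}, $n_\pm\ge1$. In Steps 1 and 2, $v$ and $v_x$ are evaluated at $(t,q(t,z))$.
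\proofpart{Step 1. Compensating for the velocity.}
Let $N=J(v-v_x)$. Since $v$ is bounded, \eqref{eq:Aexp} shows that $JA_-\to N$ locally uniformly in time when the left label is sent to $-\infty$. Passing to this limit in the time-integrated form of \eqref{eq:I2}, after dropping the nonnegative terms, we recover McKean's inequality \cite{M98}:
\begin{equation}
\dot N\ge-\frac{N^2}{2J}.
\label{eq:N}
\end{equation}

Define $\rho=J^{-1}\int_0^tvJ\dd t'$ until the first time $t_0$ at which $|\rho|=1$. If there is no such time, put $t_0=T^*$. If $t_0<T^*$, we may assume by reflection that $\rho(t_0)=1$, and we set $\rho=1$ on $[t_0,T^*)$. In that case the function $J-\int_0^tvJ\dd t'$ is positive before $t_0$, vanishes at $t_0$, and has derivative $-N$. Hence $N(t_0)\ge0$, and \eqref{eq:N} gives $N\ge0$ on $[t_0,T^*)$.

Put $w=0$ on $[0,t_0)$ and $w=\sigma N$ on $[t_0,T^*)$. Then $|\rho|\le1$, $w\ge0$ and
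\begin{equation}
\frac d{dt}(J\rho)=Jv-\frac w\sigma\quad(t\ne t_0),\qquad\dot w\ge\frac{w(1-w)}{2J\sigma}\quad(t>t_0).
\label{eq:rho}
\end{equation}
Let $t_1\ge t_0$ be the first time at which $w\ge1/4$, with $t_1=T^*$ if there is none. By \eqref{eq:rho}, $w\ge1/4$ after $t_1$. The functions
\[
c_\pm=\frac{1\mp\rho}8\pm w
\]
therefore satisfy
\begin{equation}
c_\pm\ge0,\quad c_-+c_+=\frac14\quad(t<t_1),\qquad\qquad c_+\ge\frac14\quad(t>t_1).
\label{eq:cpm}
\end{equation}
\proofpart{Step 2. Two Lyapunov functions.}
Define the positive, continuous and piecewise $C^1$ functions
\[
U_\pm=J(k_\pm\pm\rho)\,\sigma^{1/3}(JA_\pm)^{-2/3}.
\]
Fix one sign and omit it from the subscripts. Write
\[
g=k\pm\rho,\qquad\hat g=k\mp\rho,\qquad Z=\frac CA.
\]
By \eqref{eq:I1} and \eqref{eq:rho}, $\sigma\frac d{dt}(Jg)=\mp w-nk-nZ/\omega$. Combining this with \eqref{eq:I2} and $\dot\sigma=1/(2J)$, we obtain
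\begin{equation}
n^{2/3}\dot U\le\mp w-nk+\frac g6+\frac{ng}3-\frac n\omega\left(Z+\frac g3Z^2\right).
\end{equation}
We complete the square in $Z$. Since $2/\omega=k^2-1\le g\hat g$, the last term is at most $3n/(4g\omega)\le3n\hat g/8$. Using $g+\hat g=2k>2$, $\hat g\ge1\mp\rho$ and $n\ge1$, we get
\begin{equation}
n^{2/3}\dot U\le\mp w-\frac{n\hat g}8-\frac{(n-1)g}6\le-c_\pm-\frac{n-1}4.
\end{equation}
If $c_\pm\ge0$, the right side is at most $-n\min\{c_\pm,1/4\}$. Hence $\dot U_\pm\le-\min\{c_\pm,1/4\}$ whenever $c_\pm\ge0$. By \eqref{eq:cpm},
\[
\frac d{dt}(U_-+U_+)\le-\frac14\quad(t<t_1,\ t\ne t_0),\qquad\dot U_+\le-\frac14\quad(t>t_1).
\]
Both functions are positive, so $t/4\le U_-(0)+U_+(0)\le K/\alpha$ for every $t<T^*$. This proves \eqref{eq:cauchy}.
\proofpart{Step 3. The sign condition.}
Now let $u_0\in H^s$, $s>3/2$. Condition \eqref{eq:sign} says that the continuous function $M_0$ is nonincreasing up to $x_0$ and nondecreasing afterwards, that is, quasiconvex. If it fails, there are $a<b$ such that the maximum of $M_0$ on $[a,b]$ exceeds both $M_0(a)$ and $M_0(b)$. Let $z$ be a maximum point. Then $\alpha>0$ by \eqref{eq:alphaM}, and $T^*<\infty$.

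It remains to show that \eqref{eq:sign} implies $T^*=\infty$. Convolve $u_0$ with the Gaussian of variance $\varepsilon$. The new momentum $m_0^\varepsilon$ again satisfies \eqref{eq:sign}, by the classical variation-diminishing property of this kernel. Indeed, this is clear if $x_0$ is infinite. Otherwise translate $x_0$ to $0$. Then $y\dd M_0(y)$ is a nonnegative measure, so
\[
e^{x^2/(2\varepsilon)}m_0^\varepsilon(x)=\frac1{\sqrt{2\pi\varepsilon}}\int e^{xy/\varepsilon-y^2/(2\varepsilon)}\dd M_0(y)
\]
is nondecreasing in $x$.

By \eqref{eq:transport}, the smooth solution keeps this sign pattern. At each point, either the first integral in \eqref{eq:half} is nonpositive or the second is nonnegative. In both cases $v_x\ge-|v|$. By Lemma~\ref{lem:cauchy}(i), the same inequality holds on $[0,T^*)$ for the solution with datum $u_0$. Since $v$ is uniformly bounded, Lemma~\ref{lem:cauchy}(ii) gives $T^*=\infty$.
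\end{proof}

\subsection{The dispersive bound}
\begin{proof}[Proof of Theorem~\ref{thm:disp}]
If $m_0$ is not nonnegative, then $M_0(x)>M_0(b)$ for some $x<b$. Taking for $z$ a maximum point of $M_0$ on $[x,b]$, we get $\alpha_+(z,b)>0$ from \eqref{eq:alphaM}. Thus $\beta>0$. In Steps 1 and 2, we assume $u_0\in H^\infty$.
\proofpart{Step 1. A lower bound for the shifted velocity.}
We make the first-zero argument of \cite{LLY} quantitative. Fix $t\ge0$ with $T^*-t\ge4/c$, and put $\delta=2/(T^*-t)\in[0,c/2]$. By Lemma~\ref{lem:cauchy}(iii),
\begin{equation}
v_x\ge-|v|-\delta.
\label{eq:oneside}
\end{equation}
We claim that $v(t,\cdot)\ge c/2$. Otherwise, since $\sup v(t,\cdot)\ge\kappa>c$, the function $v(t,\cdot)$ takes a value $h\in(0,c/2)$.

On $\T$, start from a point where $v=\kappa$ and move to the right until $v$ first equals $h$. This takes less than one period, and $\partial_x\log(v+\delta)\ge-1$ on the way. Hence $h+\delta\ge c$, a contradiction.

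On $\R$, let $x_1$ be the leftmost point where $v=h$, and define
\[
\Psi(y)=\int_y^\kappa\frac{(\kappa-\eta)^2}{\eta+\delta}\dd\eta\qquad(y>0).
\]
By \eqref{eq:oneside}, $\partial_x\Psi(v)\le u^2$ on $(-\infty,x_1)$. Thus $\Psi(h)\le\norm{u_0}_{H^1}^2$. On the other hand, $(\kappa-\eta)^2\ge\kappa^2-2\kappa(\eta+\delta)$ gives
\[
\Psi(h)\ge\kappa^2\log\frac\kappa{h+\delta}-2\kappa^2.
\]
Again $h+\delta\ge c$, a contradiction.
\proofpart{Step 2. The lifespan.}
Fix $z<b$ with $\alpha_+(z,b)>0$. By Lemma~\ref{lem:sign}, $U=k_+/A_+$ is positive on $[0,T^*)$. With $Z=C_+/A_+$, Lemma~\ref{lem:id} gives
\[
\dot U\le-\frac v{A_+}-\frac{k_+}2-\frac1{\omega_+}\left(Z+\frac{k_+}2Z^2\right)\le-\frac v{A_+}-\frac{k_+}4,
\]
because $1/(2k_+\omega_+)=(k_+^2-1)/(4k_+)$. For $t\le T^*-4/c$, Step~1 and the arithmetic--geometric mean inequality yield
\[
\dot U\le-\sqrt{vU}\le-\sqrt{cU/2}.
\]
Therefore
\[
T^*\le\frac4c+\sqrt{\frac{8\,k(b-z)}{c\,\alpha_+(z,b)}}.
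\]
This extends to $H^s$ by approximation. Taking the infimum over these pairs $z<b$ proves \eqref{eq:disp}.
\proofpart{Step 3. Sharpness.}
Let $\lambda>0$, and choose $f\in C_c^\infty(\R)$ with $f''=\lambda$ on $[0,1]$. Put $u_0(x)=\varepsilon^2f(x/\varepsilon)$. For small $\varepsilon$ we have $m_0\le-\lambda/4$ on $[0,\varepsilon]$. By Remark~\ref{rem:well} and scaling,
\begin{equation}
\beta\ge\frac{\lambda\varepsilon^2}{32},\qquad\norm{u_0}_{H^1}=O(\varepsilon^{3/2}),\qquad\norm{u_0-u_0''}_2=O(\varepsilon^{1/2}).
\label{eq:scal}
\end{equation}
Let $\mu=u-u_{xx}$. Since $\int u_x\mu\dd x=0$ and $\norm{u_x}_\infty^2\le\norm{u_x}_2\norm{u_{xx}}_2$, equation \eqref{eq:m} gives
\[
\frac d{dt}\norm\mu_2^2=-3\int u_x\mu^2\dd x\le3\norm{u_0}_{H^1}^{1/2}\norm\mu_2^{5/2}.
\]
By Lemma~\ref{lem:cauchy}(ii) and \eqref{eq:scal},
\[
T^*\ge\frac43\bigl(\norm{u_0}_{H^1}\norm{\mu(0)}_2\bigr)^{-1/2}\ge\frac{c_1}\varepsilon\ge\frac{c_2}{\sqrt\beta},
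\]
with $c_1,c_2>0$ independent of $\varepsilon$. Finally, $c\to\kappa e^{-2}$ and $T^*\to\infty$ as $\varepsilon\to0$. So \eqref{eq:disp} shows that $\beta\to0$ and that $T^*\sqrt\beta$ is bounded above.
\end{proof}

\subsection{The modified equation}
\begin{proof}[Proof of Remark~\ref{rem:MOCH}]
We repeat the argument of \cite[Lemma 2.9]{LLY} at lower regularity. By \cite[Lemmas 2.2 and 2.4]{LLY}, for $s>1/2$ equation \eqref{eq:MOCH} has a unique maximal $H^s$ solution, which depends continuously on $\gamma_0$ and keeps higher regularity. Its $L^2$ norm is conserved, and it continues as long as $\norm\gamma_\infty$ stays bounded. With $p$ the Green function of $1-\partial_x^2$ on the domain in question,
\[
u=-p_x*\gamma-\frac1{2\lambda}p*\gamma^2,\qquad\gamma-u_x=p*\gamma+\frac1{2\lambda}p_x*\gamma^2.
\]
For smooth data, $u$ solves CH by \cite[Lemma 2.9]{LLY}. The map $\gamma\mapsto u$ is continuous from $H^s$ to $H^{s+1}$, because $H^s$ is an algebra. By approximation, $u$ is the strong CH solution for as long as $\gamma$ exists. The second formula and conservation of $\norm\gamma_2$ bound $\gamma-u_x$ uniformly. Hence $\gamma$ cannot blow up before the CH solution does, and the two lifespans agree.
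\end{proof}

\end{document}
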